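# PROPORTIONAL FAIRNESS AND THE FAILURE OF PRODUCT FORM IN LARGE NETWORKS

Claude

*Autonomous unpublished manuscript*

Proportionally fair bandwidth sharing is commonly approximated by an insensitive, product form queueing network. Heavy traffic and large deviation theorems justify this when the network is fixed. We prove that the approximation can fail badly in large networks. At any fixed load close enough to one, there are networks with $J$ links, routes of bounded length and exponential document sizes in which the mean transfer time on a single-link route is at least $J/(\log J)^{O(1)}$ times its product form value. Among networks with $O(J)$ routes this is the largest possible factor, up to the logarithm. If only the document sizes on some other routes are changed, with all loads held fixed, the factor falls to at most 3. So proportional fairness is not insensitive even up to a constant factor. The same sensitivity holds for every $\alpha$-fair allocation with $0<\alpha<\infty$.

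The proof shows that fair sharing can act as an amplifier. Congestion on one link causes congestion on a link twice as large, and this can be repeated any number of times.

*AMS subject classifications.* Primary 60K25, 60K30; secondary 90B15.

*Key words and phrases.* Proportional fairness, bandwidth sharing, stochastic flow level model, insensitivity, product form, balanced fairness.

**1. Introduction.** In this paper we ask whether proportional fairness still behaves like a product form queueing network when the network is large. Electrical networks give a helpful comparison. A network of resistors is passive, and its thermal noise stays microscopic however the resistors are connected. Once transistors are added, a small fluctuation can be passed from stage to stage until it is as large as the circuit. We show that a proportionally fair network can be of the second kind.

Walton [18] described a packet network at three levels: as a multi-class network of queues, as a stochastic flow level model called the spinning network, and as the proportionally fair optimization problem of Kelly [8]. The spinning network uses Massoulié's store-and-forward allocation [3, 4]. It has a product form stationary distribution and is insensitive to document size distributions. Walton proved that its allocation converges to the proportionally fair one as the number of documents grows. This suggests using the product form as a performance formula for proportional fairness itself [7, 9]. The formula is local. Each link on a route adds the reciprocal of its spare capacity to the mean transfer time per unit size, whatever happens elsewhere.

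Proportional fairness is exactly insensitive only on special topologies [3], but much evidence supports the approximation. Massoulié [10] proposed proportional fairness as an implementable approximation to balanced fairness, an insensitive allocation, and the two are compared on small networks in [2]. Jonckheere and López [6] proved that they have the same large deviations for exponential sizes, and for general sizes in monotone networks. Walton [19] showed that proportional fairness is the only possible limit of a maximally stable insensitive allocation. In heavy traffic, Kang, Kelly, Lee and Williams [7] found a product form for the diffusion limit, and Shah, Tsitsiklis and Zhong [15] proved convergence of stationary distributions. Vlasiou, Zhang and Zwart [16] and Wang, Maguluri, Srikant and Ying [20] extended these results to classes of phase-type sizes. All of these limit theorems hold the network fixed.

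The first result of this paper is that there is no such approximation uniformly over networks. In Theorem 2.1 we fix the load, the maximum route length and two exponential size distributions, and let the number of links $J$ grow. The mean transfer time on one route then exceeds its product form value by a factor $J^{1-o(1)}$. This route uses a single link and carries at least a third of all traffic. Proposition 2.1 shows that the exponent is optimal.

The second result, also part of Theorem 2.1, is that the discrepancy depends on the document sizes. In the same networks with the same loads, but with all documents of the same mean size, the transfer time on this route is at most three times its product form value. Hence no formula in terms of loads and capacities can approximate proportional fairness in all networks. To our knowledge, unbounded sensitivity has not previously been shown for an unweighted fair allocation.

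The proof builds a small subnetwork that we call a relay. Many routes with small documents hold back one route with large documents. When a link used by the small documents becomes congested, they slow down, and the large documents speed up. Many relays acting together release enough work to congest a larger link. A chain of such stages turns a fluctuation of $O(\log\log J)$ documents into a backlog of order $J$.

Blocking work and then releasing it is the mechanism behind the unstable priority network of Rybko and Stolyar [14]. Rybko, Shlosman and Vladimirov [13] obtained collective oscillations in large closed networks of a related kind. Restoring a signal with many unreliable copies of a component goes back to von Neumann [17]. Here the effect is produced by fair sharing alone, in an open and stable network.

Our route length is a very large constant and our load is very close to one. The result shows that no general theorem of approximate insensitivity can hold. It does not say that typical networks behave in this way.

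1.1. *Organization.* The next subsection defines the model. Section 2 states the results. Section 3 constructs the networks and describes the allocation within a relay. Section 4 bounds the numbers of documents and the link prices. Section 5 shows that congestion passes from one stage to the next. Section 6 proves Theorem 2.1 and extends it to $\alpha$-fairness. The Appendix contains the concentration estimates and the proof of Proposition 2.1.

1.2. *Notation: Network structure and proportional fairness.* A network has $J$ *links*, with capacities $C_j>0$, and $I$ *routes*, each of which is a nonempty set of links. Route $i$ has load $\rho_i>0$. Its documents arrive as a Poisson process of rate $\rho_i/m_i$ and have independent exponential sizes of mean $m_i$. We write $n_i$ for the number of documents on route $i$, and $|n|=\sum_i n_i$.

The *proportionally fair* allocation $\Lambda=\Lambda(n)$ has $\Lambda_i=0$ when $n_i=0$, and maximizes $\sum_i n_i\log\Lambda_i$ subject to $\sum_{i\ni j}\Lambda_i\le C_j$ for all $j$. A link is *full* if its constraint holds with equality. By the Kuhn–Tucker conditions there are *prices* $p_j\ge0$ such that

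$$n_i=\Lambda_i\sum_{j\in i}p_j\quad\text{for all } i,\qquad p_j=0\quad\text{unless $j$ is full}.\tag{1.1}$$

The stochastic flow level model [11] is the Markov chain $n(t)$ in which $n_i$ increases by one at rate $\rho_i/m_i$ and decreases by one at rate $\Lambda_i(n)/m_i$. We say that the network has *load* $1-\varepsilon$ if $\max_j\sum_{i\ni j}\rho_i/C_j=1-\varepsilon$. For $\varepsilon>0$ the chain is ergodic [1, 5], and we write $\pi$ for its stationary distribution. Balancing the flow between $\{n_i\le \ell\}$ and its complement gives $\rho_i\pi(n_i=\ell)=\mathbb E_\pi[\Lambda_i;n_i=\ell+1]$. Multiplying by $\ell+1$ and summing,

$$\mathbb E_\pi[n_i\Lambda_i]=\rho_i(\mathbb E_\pi n_i+1).\tag{1.2}$$

By [18], Propositions 2.1 and 4.2, the stationary mean of $n_i$ in the spinning network is

$$n_i^{\rm SN}:=\sum_{j\in i}\frac{\rho_i}{C_j-\sum_{r\ni j}\rho_r}.$$

By Little's law, the ratio $\mathbb E_\pi n_i/n_i^{\rm SN}$ is also the ratio of mean transfer times in the two models.

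**2. Sensitivity of the flow level model.** Our main result is the following.

THEOREM 2.1. *There exist $d\in\mathbb N$ and $\varepsilon_0>0$ with the following property. For each $\varepsilon\in(0,\varepsilon_0]$ there are constants $M$ and $A_0$, and a sequence of networks with $J\to\infty$, $I\le J$, load $1-\varepsilon$ and at most $d$ links on each route. Each network has a single-link route $*$, which carries at least a third of the total load and satisfies $1\le n_*^{\rm SN}\le1/\varepsilon$, and a set $\mathcal L$ of other routes, such that under proportional fairness:*

(a) *If $m_i=1$ for all $i$, then $\mathbb E_\pi n_*\le 3\,n_*^{\rm SN}$.*

(b) *If $m_i=M$ for $i\in\mathcal L$ and $m_i=1$ otherwise, then*

$$\pi(n_*\ge J)\ge\frac1{(\log J)^{A_0}}\qquad\text{and}\qquad \mathbb E_\pi n_*\ge\frac{J}{(\log J)^{A_0}}\;n_*^{\rm SN}.$$

The loads are the same in the two cases, and so is the traffic offered to route $*$. The arrival rates and mean sizes can also be taken equal on every route. Case (b) is the model in which documents on $i\in\mathcal L$ arrive at rate $\rho_i$, and have size zero with probability $1-1/M$ and an exponential size of mean $M$ otherwise. This size distribution has mean 1. Remark 1 removes its atom at zero.

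In the spinning network $n_*$ is at most the number of packets in one queue, so $n_*\ge J$ has probability at most $(1-\varepsilon)^J$. Bonald and Proutière [4] proved that under balanced fairness the stationary mean of $n_i$ is at most $n_i^{\rm SN}$, for every route $i$. The next corollary is therefore immediate.

COROLLARY 2.1. *In case* (b), *the mean transfer time on route $*$ is at least $J^{1-o(1)}$ times its value under balanced fairness. Any approximation to $\mathbb E_\pi n_*$ that depends only on the routes, capacities and loads is wrong by a factor of at least $J^{1/2-o(1)}$ in one of the two cases.*

The standard quadratic Lyapunov function gives a bound that matches (b), up to the logarithm. Its proof is in the Appendix.

PROPOSITION 2.1. *In any proportionally fair network with exponential sizes and load $1-\varepsilon$,*

$$\mathbb E_\pi|n|\le I/\varepsilon\qquad\text{and}\qquad \mathbb E_\pi n_i\le1+(I/\varepsilon)\,n_i^{\rm SN}\quad\text{for all }i.$$

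**3. A microscopic relay.** We first fix the constants. Let

$$\eta=10^{-4},\qquad h=10^5,\qquad H=4h,\qquad\theta=\log4-\eta/4.$$

Let $h_1$ be a time at which an $M/M/1$ queue with arrival rate $1/4$ and service rate 1, started empty, is nonempty with probability at least $0.249$. Since $1/4<e^{-\theta}<(1+\eta)/4$, we may choose $a>0$ so small that

$$aH\le\tfrac14,\qquad \eta ah\theta\le(e^\theta-1)\big(e^{-\theta}-\tfrac14\big),\qquad e^{-\theta(1-aH)}<\frac{1+\eta}4.\tag{3.1}$$

Put $K=\lceil\beta^{-5/4}\rceil$. As $\beta\to0$ we have $K\beta\to\infty$ and $K\beta^{3/2}\to0$. So we may choose $\beta\in(0,a/16]$ such that

$$\delta:=\frac{16}{K\beta}+e^{-\theta(aK\beta/800-1)}+K\Big(\frac{4\beta}a\Big)^{3/2}<\min\Big\{\frac\eta4,\frac{10^{-3}}{h_1}\Big\}.\tag{3.2}$$

Given $\varepsilon$, define

$$\Gamma=\eta a/\varepsilon,\qquad M=h\Gamma,\qquad T=4\Gamma/a.$$

Finally choose $\varepsilon_0$ so that, for all $\varepsilon\le\varepsilon_0$,

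$$6K\le\eta\Gamma\qquad\text{and}\qquad\varepsilon\log\frac a{4\beta}\le\frac12.\tag{3.3}$$

Now take integers $D,N_0\ge1$ and put $N_k=2^kN_0$. The network has $D+1$ *backbone* links, labelled $0,\dots,D$, with capacities $C_k=\Gamma N_k$. For $k=1,\dots,D$, backbone $k-1$ is joined to backbone $k$ by $N_k$ *relays of level $k$*:

$$\text{backbone }0\ \xrightarrow{\ N_1\text{ relays}\ }\ \text{backbone }1\ \xrightarrow{\ N_2\text{ relays}\ }\ \cdots\ \xrightarrow{\ N_D\text{ relays}\ }\ \text{backbone }D.$$

Each relay of level $k$ has its own $K$ *shared* links, of capacity $1+a$, and the following routes.

- There are $K$ *short* routes. The $j$th uses backbone $k-1$, the $j$th shared link and a private link of capacity 1. It has load $\beta$ and mean size 1.
- There is one *long* route. It uses backbone $k$, all $K$ shared links and a private link of capacity $2a$. It has load $a/4$.

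We let $\mathcal L$ be the set of long routes. In addition each backbone has a *local* route, which uses only that backbone and has mean size 1. Its load is chosen so that the total load on backbone $k$ is $(1-\varepsilon)C_k$. Route $*$ is the local route of backbone $D$.

Backbone $k$ carries at most $N_k$ long routes and $2KN_k$ short routes. Their private links limit their total rate, and their total load, to $(2a+2K)N_k\le\eta C_k$. So the local route has load at least $(1-2\eta)C_k$. Every link other than a backbone is loaded to at most $1/8$ of its capacity. Each route uses exactly one backbone, so the total load is less than $2C_D$. Routes have at most $d=K+2$ links, and

$$I\le J,\qquad 2^D\le J\le(4K+3)N_D\le C_D,\qquad n_*^{\rm SN}=\frac{\rho_*}{\varepsilon C_D}.\tag{3.4}$$

This gives all the assertions of Theorem 2.1 other than (a) and (b).

Write $P_k$ for the price of backbone $k$. When the backbone under discussion is clear, the index $0$ in $n_0$, $\Lambda_0$ and $\rho_0$ refers to its local route. The next lemma contains everything we use about the allocation. Parts (iii) and (iv) say that a relay doubles the rate of its long route when the price of the previous backbone crosses 1.

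LEMMA 3.1. (i) *On backbone $k$ we have $n_0/C_k\le P_k\le n_0/((1-\eta)C_k)$. If $n_0\ge1$, the backbone is full.*

(ii) *If $i$ is a short or long route on backbone $k$ and $n_i>aP_k$, then $\Lambda_i\ge a$.*

*Now consider a relay of level $k$ with long route $i$.*

(iii) *If $P_{k-1}\le0.99$, at least $b$ of its short routes are nonempty and $n_i\le ab/100$, then $\Lambda_i\le a$.*

(iv) *If $P_{k-1}\ge1.01$, $P_k\le H$, each of its short routes holds at most one document and $n_i\ge1$, then $\Lambda_i=2a$.*

PROOF. (i) If $n_0=0$, the backbone is not full and $P_k=0$. Otherwise $P_k=n_0/\Lambda_0>0$, so the backbone is full and $(1-\eta)C_k\le\Lambda_0\le C_k$.

(ii) Suppose $\Lambda_i<a$. The private link of route $i$ is not full. Nor is any shared link on route $i$, since the other route on that link has rate at most 1. So (1.1) gives $n_i=\Lambda_iP_k\le aP_k$.

(iii) Suppose $\Lambda_i>a$, so that $n_i\ge1$ and $b>0$. Every short route has rate less than 1, so its private link has price zero. If the $j$th short route is nonempty, (1.1) shows that the price $p_j$ of its shared link satisfies $p_j+P_{k-1}>1$. Hence $p_j>1/100$. Applying (1.1) to the long route gives $n_i>ab/100$, a contradiction.

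(iv) By (1.1) each short route has rate at most $1/1.01\le1-a$. If $\Lambda_i<2a$, then no shared or private link on route $i$ is full. So $n_i=\Lambda_iP_k\le2aH<1$, a contradiction. $\square$

**4. Bounds on documents and prices.** The bounds in this section hold on each backbone whatever the other backbones are doing. From now on $A$ and $\gamma$ denote positive constants that may change from line to line. They may depend on the constants of Section 3, including $\varepsilon$, but not on $D$, $N_0$, $k$ or the starting time introduced below.

We construct the chain from independent Poisson processes. Route $i$ has arrivals on $\mathbb R$ at rate $\rho_i/m_i$, and *marks* $(t,v)\in\mathbb R\times(0,\infty)$ with intensity $dt\,dv/m_i$. A mark causes a departure if $v\le\Lambda_i(n(t-))$. We call a mark *lower* if $v\le a$, and *upper* if $a<v\le2a$. The network starts empty at a time $-S$, which precedes all times under consideration by at least 1. By ergodicity, the law of $n(t)$ converges to $\pi$ as $S\to\infty$.

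For a short or long route $i$, let $X_i(s,t)$ be the number of arrivals in $(s,t]$ minus the number of lower marks in $(s,t]$. Define

$$Z_i(t)=\sup_{s\le t}\{X_i(s,t)+a\varepsilon(t-s)\},\qquad \bar P_k(t)=\sup_{-S\le s\le t}\{P_k(s)-\varepsilon(t-s)\}.$$

The processes $Z_i$ are stationary and independent of one another. Note that $P_k(s)\le\bar P_k(s)\le\bar P_k(t)+\varepsilon(t-s)$ for $s\le t$.

LEMMA 4.1. *For each short or long route $i$ on backbone $k$,*

$$n_i(t)\le a\bar P_k(t)+Z_i(t).$$

PROOF. This is clear if $n_i(t)\le aP_k(t)$. Otherwise there is a jump time $s\le t$ such that $n_i\le aP_k$ just before $s$, and $n_i>aP_k$ throughout $[s,t]$. By Lemma 3.1(ii), every lower mark of route $i$ in $(s,t]$ causes a departure. A mark at time $s$ would do so too, since the state jumps then. Therefore

$$n_i(t)\le aP_k(s-)+X_i(s-,t)\le a\bar P_k(t)+a\varepsilon(t-s)+X_i(s-,t).\qquad\square$$

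LEMMA 4.2. *For $z\ge0$, a long route has $\mathbb P(Z_i(t)\ge z)\le e^{-\theta z}$, and a short route has $\mathbb P(Z_i(t)\ge z)\le(4\beta/a)^z\le e^{-\theta z}$.*

PROOF. The variable $Z_i(t)$ is the supremum of a Lévy process run backward from $t$. The exponential supermartingale gives $\mathbb P(Z_i(t)\ge z)\le e^{-\lambda z}$ whenever $\lambda>0$ and

$$\rho_i(e^\lambda-1)+a(e^{-\lambda}-1)+a\varepsilon m_i\lambda\le0.$$

For a long route $\varepsilon m_i\le\eta ah$, so this holds with $\lambda=\theta$ by (3.1). For a short route take $e^\lambda=a/(4\beta)\ge4$. By (3.3) the three terms are then at most $a/4$, $-3a/4$ and $a/2$. $\square$

We next define three properties of a relay. They depend only on the Poisson processes of that relay. Let $i$ be its long route. Let $b(t)$ count its short routes that have an arrival, and no mark with $v\le1$, in $(t-1,t]$. All these routes are nonempty at time $t$. Put $T_1=h_1M/a$. At time $t$ the relay is:

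- *occupied* if $Z_i(t)\ge1-aH$;
- *regular* if $1+Z_i(t)\le ab(t)/100$ and $Z_j(t)<3/2$ for each of its short routes $j$;
- *charged* if (c1) $X_i(s,t)\ge1$ for some $s\in[t-T_1,t]$, (c2) the relay is regular at each upper mark of route $i$ in $(t-T_1,t]$, and (c3) route $i$ has no lower or upper mark in $(t,t+5T]$.

The last property is used only in case (b). The next lemma is proved in the Appendix.

LEMMA 4.3. *Fix a time interval of length $\ell\ge1$ and a level $k\ge1$. With probability at least $1-A\ell e^{-\gamma N_k}$, the following hold throughout the interval. The fraction of relays of level $k$ that are occupied is at most $(1+\eta)/4$. The fraction that are not regular is at most $\eta/4$. In case* (b), *the fraction that are charged is at least $0.24$.*

Let $R_k(t)$ be the total rate of the long routes on backbone $k$, divided by their total load $aN_k/4$. We set $R_0\equiv1$.

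COROLLARY 4.1. *Suppose that at time $t$ we have $\bar P_k\le H$, and the first two bounds of Lemma 4.3 hold at level $k$. Then $R_k\le2+2\eta$. If also $P_{k-1}\le0.99$, then $R_k\le1+2\eta$.*

PROOF. By Lemma 4.1, a long route can be nonempty only if its relay is occupied. Its rate is at most $2a$, which gives the first bound. In a regular relay, Lemma 4.1 gives $n_i\le ab(t)/100$. So if $P_{k-1}\le0.99$, the rate is at most $a$ by Lemma 3.1(iii). The total rate is then at most $a(1+\eta)N_k/4+a\eta N_k/4$. $\square$

For weights $w_i\in[0,M]$ on the routes of backbone $k$, define the martingale

$$\mathcal M^w(t)=\sum_iw_i\Big(n_i(t)-\int_{-S}^t\frac{\rho_i-\Lambda_i(n(u))}{m_i}\,du\Big).$$

The following estimates are also proved in the Appendix.

LEMMA 4.4. *For each $x_0>0$ there is $\gamma>0$ such that the following hold for every backbone $k$ and all such weights.*

(i) *If $x\ge x_0$, then, with sums over the short and long routes on backbone $k$,*

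$$\mathbb P\Big(\sup_{t\le s\le t+1}\sum_iw_iZ_i(s)>\sum_iw_i+xC_k\Big)\le e^{-\gamma N_kx}.$$

(ii) *If $\ell\ge1$ and $x\ge x_0\ell$, then the oscillation of $\mathcal M^w$ over a given interval of length at most $\ell$ exceeds $xC_k$ with probability at most $2e^{-\gamma N_kx}$.*

We can now bound the prices. Let $\kappa_k=C_k^{-1}\sum_im_i$, where the sum is over the short and long routes on backbone $k$. By (3.3), $\kappa_k\le\eta$ in case (a) and $\kappa_k\le h+\eta$ in case (b). In both cases $a\kappa_k\le1/8$.

PROPOSITION 4.1. *For all $k$, $t$ and $x\ge1/10$,*

$$\mathbb P\big(\bar P_k(t)>3\kappa_k+6x\big)\le Ae^{-\gamma N_kx}.$$

PROOF. Drop the index $k$ and take weights $w_i=m_i$. Apply Lemma 4.4 with $x_0=\varepsilon/8$ and sum over the integers $\ell\ge0$. Outside an event of probability $Ae^{-\gamma Nx}$, the following hold for every $\ell$:

$$\sum_im_iZ_i(s)\le C(\kappa+x+\varepsilon\ell/8)\qquad\text{for }s\in[t-\ell-1,t-\ell],$$

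$$|\mathcal M^w(u)-\mathcal M^w(s)|\le C(x+\varepsilon\ell/8)\qquad\text{for }s,u\in[t-\ell-1,t]\cap[-S,\infty).$$

Take $u\le t$ with $P(u)>0$, and let $s\le u$ be the last time the local route became nonempty. The backbone is full on $[s,u]$, and its total load is $(1-\varepsilon)C$. So $W=\sum_im_in_i$, summed over all routes on the backbone, satisfies

$$n_0(u)\le W(u)=W(s-)-\varepsilon C(u-s)+\mathcal M^w(u)-\mathcal M^w(s-).$$

The local route is empty just before $s$. By Lemma 4.1,

$$W(s-)\le a\kappa C\big(\bar P(t)+\varepsilon(t-s)\big)+\sum_im_iZ_i(s-).$$

Use the two estimates above with $\ell=\lfloor t-s\rfloor$, together with $a\kappa\le1/8$ and $P(u)\le2n_0(u)/C$. We obtain

$$P(u)-\varepsilon(t-u)\le\tfrac14\bar P(t)+2\kappa+4x+\tfrac34\varepsilon(t-s)-2\varepsilon(u-s)-\varepsilon(t-u).$$

The last three terms have a nonpositive sum. Taking the supremum over $u$ gives $\bar P(t)\le\frac14\bar P(t)+2\kappa+4x$. Since $\bar P(t)$ is finite, the result follows. $\square$

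**7. placeholder**

**5. Propagation of a macroscopic pulse.** Throughout this section we are in case (b). Put

$$T_c=\max\{HT/\eta,\;T_1\},\qquad t_*=(D+2)T_c.$$

Let $y_k(t)$ be the number of documents on the local and short routes of backbone $k$, divided by $C_k$. Let $\mathcal M_k$ be the martingale $\mathcal M^w$ with weight 1 on these routes and weight 0 on the long routes.

The *window* of backbone $k$ is $[-t_*,t_*]$ for $k\ge1$, and $[-t_*,0]$ for $k=0$. Let $G$ be the event that, for every $k$ and throughout its window:

(G1) $\bar P_k\le H$.

(G2) The short routes on backbone $k$ hold at most $\eta C_k$ documents.

(G3) $|\mathcal M_k(t)-\mathcal M_k(s)|\le\eta C_k$ whenever $|t-s|\le T_c$.

(G4) If $k\ge1$, the three bounds of Lemma 4.3 hold at level $k$.

The pulse is started by a burst of arrivals. Put $r=\lceil2C_0\rceil$. Let $F$ be the event that the local route of backbone 0 has exactly $r$ arrivals in $(0,T/10]$, no arrivals in $(T/10,3T]$, and no mark with $v\le C_0$ in $(0,3T]$.

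LEMMA 5.1. *We have $\mathbb P(F)\ge e^{-6T\Gamma N_0}$ and $\mathbb P(G^c\mid F)\le A(D+2)e^{-\gamma N_0}$.*

PROOF. Since $C_0/2\le\rho_0\le C_0$ and $T\ge60$, we have $\rho_0T/10\ge r$. Hence

$$\mathbb P(F)=e^{-3T(\rho_0+C_0)}\frac{(\rho_0T/10)^r}{r!}\ge e^{-6TC_0}.$$

Conditioning on $F$ affects only the Poisson processes of the local route of backbone 0, and only during $(0,3T]$. So the law of the network up to time 0 is unchanged, as are the laws of all the relay processes. For $k\ge1$, the martingales $\mathcal M^w$ are compensated sums over the Poisson points of routes on backbone $k$. These points are independent of $F$, and the state at any time does not depend on their future. The martingale property therefore survives the conditioning. Thus the estimates of Section 4 hold under $\mathbb P(\cdot\mid F)$ for each backbone within its window.

For (G1), apply Proposition 4.1 with $x=1$ at times spaced at most 1 apart. Between these times $\bar P_k\le3(h+\eta)+6+\varepsilon\le H$. For (G2), Lemma 4.4(i) with $x=2K/\Gamma$ bounds the sum of the $Z_j$ over the short routes by $4KN_k$ on each unit interval. By Lemma 4.1 and (G1), these routes then hold at most $6KN_k\le\eta C_k$ documents. For (G3), apply Lemma 4.4(ii) to overlapping intervals of length $2T_c$. Condition (G4) is Lemma 4.3.

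Backbone $k$ therefore contributes at most $A(D+2)e^{-\gamma N_k}$. Summing over $k$ with $N_k=2^kN_0$ completes the proof. $\square$

The rest of this section is deterministic. We work on $G$, at times in the relevant window. By Lemma 3.1(i) and (G2),

$$y_k-\eta\le P_k\le\frac{y_k}{1-\eta}.\tag{5.1}$$

The local and short routes have total load $C_k-\varepsilon C_k-aN_k/4$ when $k\ge1$. Their total rate is at most $C_k-R_kaN_k/4$, with equality if the local route is nonempty. Since $aN_k/(4C_k)=1/T$ and $\varepsilon=4\eta/T$, the drift of $y_k$ is at least

$$\frac{R_k-1-4\eta}T,$$

again with equality if the local route is nonempty. This is also true for $k=0$, where there are no long routes and $R_0=1$. So by (G3), for $s\le t\le s+T_c$,

$$y_k(t)\ge y_k(s)+\frac1T\int_s^t\big(R_k(u)-1-4\eta\big)\,du-\eta.\tag{5.2}$$

If $R_k-1-4\eta\le\lambda$ on $[s,t)$, then also

$$y_k(t)\le\max\Big\{y_k(s)+\frac{\lambda(t-s)}T,\ \ \eta+\frac{\lambda^+(t-s)}T\Big\}+\eta.\tag{5.3}$$

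The first term in the maximum covers the case where the local route is nonempty throughout $[s,t]$. Otherwise we start from the last moment at which it was empty, when $y_k\le\eta$ by (G2).

LEMMA 5.2. *Suppose $[t-T_c,t]$ lies in the window of backbone $k$. If $k=0$, or if $P_{k-1}\le0.99$ on $[t-T_c,t)$, then $y_k(t)\le2\eta$.*

PROOF. By Corollary 4.1, or because $R_0=1$, we may take $\lambda=-2\eta$ and $s=t-T_c$ in (5.3). By (G1) and (5.1), $y_k(s)\le H+\eta$. Since $2\eta T_c/T\ge2H$, the maximum in (5.3) equals $\eta$. $\square$

DEFINITION 1 (Pulse). Backbone $k$ carries a *pulse* at time $\tau\ge0$ if

$$P_k\le0.99\quad\text{on }[-(D+1-k)T_c,\ \tau),$$

$$P_k\ge1.01\quad\text{and}\quad\bar P_k\le H\quad\text{on }[\tau+T/10,\ \tau+3T].$$

The next proposition is the main step. The outgoing pulse rises as sharply and lasts as long as the incoming one, so the step can be repeated without loss.

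PROPOSITION 5.1. *Let $1\le k\le D$. On $G$, if backbone $k-1$ carries a pulse at a time $\tau\le\frac32(k-1)T$, then backbone $k$ carries a pulse at a time $\tau'\in[\tau,\tau+\frac32T]$.*

PROOF. Since $T_c\ge5T$, we have $\tau+5T\le t_*$. By Lemma 5.2,

$$y_k\le2\eta\quad\text{on }[-(D+1-k)T_c,\ \tau].\tag{5.4}$$

Consider a relay of level $k$ that is charged at time $\tau$, and let $i$ be its long route. We have $P_{k-1}\le0.99$ on $[\tau-T_1,\tau)$. By (c2), the relay is regular at each upper mark in $(\tau-T_1,\tau]$. Almost surely it is also regular just before each such mark, because the upper marks are independent of the times at which regularity changes. By Lemmas 4.1 and 3.1(iii), none of these marks causes a departure. Hence $n_i(\tau)\ge X_i(s,\tau)$ for all $s\in[\tau-T_1,\tau]$. So $n_i(\tau)\ge1$ by (c1), and the route stays nonempty on $[\tau,\tau+5T]$ by (c3).

By (G4), at least $0.24N_k$ long routes are therefore nonempty throughout $[\tau,\tau+5T]$. Each has rate at least $a$, by Lemma 3.1(ii) and $aH<1$. So $R_k\ge0.96$, and

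$$R_k-1-4\eta\ge-0.05\quad\text{on }[\tau,\tau+5T].\tag{5.5}$$

On $[\tau+T/10,\tau+3T]$ we have $P_{k-1}\ge1.01$ and $\bar P_{k-1}\le H$. By Lemma 4.1, each short route in a regular relay then holds fewer than $1/4+3/2$ documents, and so at most one. By Lemma 3.1(iv), every nonempty long route in a regular relay has rate $2a$. So $R_k\ge8(0.24-\eta/4)$, and

$$R_k-1-4\eta\ge0.9\quad\text{on }[\tau+T/10,\tau+3T].\tag{5.6}$$

Define $\tau'=\inf\{t\ge\tau:y_k(t)\ge0.98\}$. By Corollary 4.1 we may always take $\lambda=1$ in (5.3). With (5.4), this gives $y_k\le1/2+3\eta$ on $[\tau,\tau+T/2]$. By (5.2) and (5.6), $y_k(\tau+\frac32T)\ge0.9\times1.4-\eta>0.98$. Thus

$$\tau+\tfrac12T\le\tau'\le\tau+\tfrac32T,$$

and $y_k(\tau')\ge0.98$ by right-continuity. By (5.1) and (5.4), $P_k\le0.98/(1-\eta)\le0.99$ on $[-(D+1-k)T_c,\tau')$.

Now let $t\in[\tau'+T/10,\tau'+3T]$, and apply (5.2) from time $\tau'$. If $t\le\tau+3T$, then (5.6) gives

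$$y_k(t)\ge0.98+0.09-\eta.$$

If $t>\tau+3T$, then (5.6) holds for a time at least $\frac32T$, and (5.5) holds for the remaining time, which is at most $\frac32T$. So

$$y_k(t)\ge0.98+0.9\times1.5-0.05\times1.5-\eta.$$

In both cases $P_k(t)\ge1.01$ by (5.1). Finally, $\bar P_k\le H$ by (G1). $\square$

**6. Stationary behavior.** We now prove the main theorem. Take $N_0=\lceil A_1\log(D+2)\rceil$, where the constant $A_1$ is large enough that Lemma 5.1 gives $\mathbb P(G\mid F)\ge1/2$. The sequence in Theorem 2.1 consists of these networks for all sufficiently large $D$.

PROOF OF THEOREM 2.1(b). We first check that backbone 0 carries a pulse at time 0 on $F\cap G$. By Lemma 5.2, $y_0\le2\eta$ on $[-(D+1)T_c,0]$, so $P_0\le0.99$ there. On $[0,3T]$ the local route holds at most $2\eta C_0+r\le3C_0$ documents. Hence $P_0\le4$ and $\bar P_0\le H$ on that interval. On $[T/10,3T]$ it holds at least $2C_0$ documents, so $P_0\ge2$.

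By Proposition 5.1 and induction, backbone $D$ carries a pulse at a time in $[0,\frac32DT]$. When $P_D\ge1.01$, Lemma 3.1(i) and (3.4) give $n_*\ge C_D\ge J$. So on $F\cap G$ we have $n_*\ge J$ for a time at least $T$ within $[0,t_*]$. Therefore

$$\int_0^{t_*}\mathbb P(n_*(t)\ge J)\,dt\ge T\,\mathbb P(F\cap G)\ge\tfrac12Te^{-6T\Gamma N_0}.$$

The right-hand side does not depend on the starting time $-S$. Letting $S\to\infty$ gives

$$\pi(n_*\ge J)\ge\frac{Te^{-6T\Gamma N_0}}{2(D+2)T_c}\ge(D+2)^{-A}.$$

By (3.4), $D\le\log_2J$ and $n_*^{\rm SN}\le1/\varepsilon$. Both claims follow, for a suitable $A_0$ and all large $D$. $\square$

PROOF OF THEOREM 2.1(a). Now $\kappa_k\le\eta$. Apply Proposition 4.1 with $x=1/10$ to backbones $D-1$ and $D$, and apply Lemma 4.3 at level $D$. At a fixed time, outside an event of probability $Ae^{-\gamma N_D}$, we have $\bar P_{D-1},\bar P_D\le0.99$ and Corollary 4.1 applies. Letting $S\to\infty$,

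$$\pi(R_D>1+2\eta)\le Ae^{-\gamma N_D}.$$

Since $n_*\le C_DP_D$, the tail bound of Proposition 4.1 also gives $\mathbb E_\pi n_*^2\le AC_D^2$.

Backbone $D$ carries no short routes. So when $n_*\ge1$,

$$\Lambda_*-\rho_*=\frac{aN_D}4(1+4\eta-R_D).$$

This is at least $\varepsilon C_D/2$ if $R_D\le1+2\eta$, and it is always at least $\varepsilon C_D/2-C_D$. By (1.2), $\mathbb E_\pi[n_*(\Lambda_*-\rho_*)]=\rho_*$. Hence, by the Cauchy–Schwarz inequality,

$$\frac{\varepsilon C_D}2\,\mathbb E_\pi n_*\le\rho_*+C_D\,\mathbb E_\pi[n_*;R_D>1+2\eta]\le\rho_*+AC_D^2e^{-\gamma N_D}.$$

Thus $\mathbb E_\pi n_*\le2n_*^{\rm SN}+o(1)$ as $D\to\infty$. Since $n_*^{\rm SN}\ge1$, this proves (a). $\square$

REMARK 1. The atom at zero described after Theorem 2.1 can be removed. Fix one of the networks. Replace the atom by an exponential distribution of mean $\zeta$, and reduce $M$ so that the overall mean stays equal to 1. This amounts to giving each long route a parallel copy with load $O(\zeta)$.

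By Proposition 2.1, the stationary distributions are tight as $\zeta\to0$. The mean rate of a copy equals its load, and on any finite set of states its rate is bounded below when it is nonempty. So the copies are empty with probability tending to one. Every limit point therefore satisfies the balance equations of case (b), and equals $\pi$. For small $\zeta$, the bounds of case (b) thus hold up to a factor 2, with positive hyperexponential sizes of mean 1.

The construction uses little that is special to the logarithm. For $\alpha\in(0,\infty)$ with $\alpha\ne1$, the *$\alpha$-fair* allocation of Mo and Walrand [12] maximizes $\sum_{i:n_i>0}n_i^\alpha\Lambda_i^{1-\alpha}/(1-\alpha)$ under the same constraints.

THEOREM 6.1. *Theorem 2.1 holds for the $\alpha$-fair allocation, for every $\alpha\in(0,\infty)$, with constants that depend on $\alpha$.*

PROOF. The chain is ergodic by [1], and (1.2) still holds. In place of (1.1) we have $n_i=\Lambda_i(\sum_{j\in i}p_j)^{1/\alpha}$. Define $P_k$ to be the price of backbone $k$ raised to the power $1/\alpha$. Parts (i), (ii) and (iv) of Lemma 3.1 then hold with the same proofs.

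In the proof of (iii), each nonempty short route now gives $p_j>1-0.99^\alpha$. So (iii) holds with $b/100$ replaced by

$$\varphi(b)=\big((1-0.99^\alpha)\,b\big)^{1/\alpha}.$$

Make the same replacement in the definition of a regular relay, and replace $K\beta/800$ by $\varphi(K\beta/8)$ in (3.2). Since $\varphi(b)\to\infty$, we can still choose $\beta$ to satisfy (3.2). The rest of the proof uses the allocation only through Lemma 3.1. $\square$

We do not know whether the logarithmic factor in Theorem 2.1 is necessary, or how small the load and the route length can be made.

## APPENDIX

**A.1. Proofs of the concentration estimates.**

PROOF OF LEMMA 4.3. We first consider one relay at a fixed time. By Lemma 4.2 and (3.1), it is occupied with probability less than $(1+\eta)/4$.

The variable $b(t)$ is binomial, with $K$ trials and success probability $(1-e^{-\beta})e^{-1}\ge\beta/4$. By Chebyshev's inequality, $\mathbb P(b(t)<K\beta/8)\le16/(K\beta)$. If the relay is not regular, then $b(t)<K\beta/8$, or its long route has $Z_i(t)>aK\beta/800-1$, or one of its short routes has $Z_j(t)\ge3/2$. By Lemma 4.2 and (3.2), the probability of this is at most $\delta<\eta/4$.

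In case (b), $\sup_{t-T_1\le s\le t}X_i(s,t)$ is the length at time $t$ of an $M/M/1$ queue with rates $a/(4M)$ and $a/M$, started empty at $t-T_1$. So (c1) has probability at least $0.249$. The upper marks of route $i$ have rate $a/M$ and are independent of the processes that define regularity. So (c2) fails with probability at most $h_1\delta\le10^{-3}$. Condition (c3) fails with probability at most $10aT/M=40/h<10^{-3}$. Hence the relay is not charged with probability less than $0.76$.

Now let $\xi(t)$ be the indicator that the relay is occupied, or that it is not regular, or that it is not charged. Let $q$ be the corresponding bound, $(1+\eta)/4$, $\eta/4$ or $0.76$. The process $\xi$ is stationary and changes value finitely often in bounded intervals. It is therefore almost surely constant near time 0. Since $\mathbb P(\xi(0)=1)<q$, there is a constant $s_0>0$ such that

$$\mathbb P\Big(\sup_{0\le s\le s_0}\xi(s)=1\Big)<q.$$

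The relays are independent, and the law of $\xi$ does not depend on $D$, $N_0$ or $k$. By Hoeffding's inequality, the fraction of relays of level $k$ with $\xi=1$ somewhere in a given interval of length $s_0$ exceeds $q$ with probability at most $e^{-\gamma N_k}$. A union bound over $\lceil\ell/s_0\rceil$ intervals completes the proof. $\square$

PROOF OF LEMMA 4.4. (i) The supremum of $Z_i$ over $[t,t+1]$ is at most

$$Y_i:=Z_i(t)+a\varepsilon+(\text{number of arrivals on route $i$ in }(t,t+1]).$$

The $Y_i$ are independent, and there are at most $(2K+1)N_k$ of them. By Lemma 4.2 they have a uniformly bounded exponential moment, and $\mathbb EY_i\le1/\theta+a\varepsilon+a/4<1$. Hence, for all sufficiently small $\lambda>0$,

$$\log\mathbb E\exp\Big(\lambda\sum_iw_i(Y_i-1)\Big)\le A\lambda^2N_k.$$

Chernoff's bound gives the estimate $\exp(-\lambda xC_k+A\lambda^2N_k)$. Now fix $\lambda$ small in terms of $x_0$.

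(ii) The jumps of $\mathcal M^w$ have size at most $M$. Their total rate is at most $\sum_i(\rho_i+\Lambda_i)/m_i\le2C_k$. Since $e^z-1-z\le z^2$ for $|z|\le1$, the processes

$$\exp\big(\pm\lambda(\mathcal M^w(u)-\mathcal M^w(s))-2\lambda^2M^2C_k(u-s)\big),\qquad u\ge s,$$

are supermartingales when $0<\lambda\le1/M$. If the oscillation exceeds $xC_k$, then $\mathcal M^w$ moves by more than $xC_k/2$ from its value at the start of the interval. By the maximal inequality, this has probability at most

$$2\exp\big(-\lambda xC_k/2+2\lambda^2M^2C_k\ell\big).$$

Take $\lambda=\min\{1/M,\;x_0/(8M^2)\}$. The bound is then at most $2e^{-\lambda xC_k/4}$. $\square$

**A.2. Proof of Proposition 2.1.** Choose prices satisfying (1.1) for each state, and write $q_i=\sum_{j\in i}p_j$. Then $\sum_jC_jp_j=|n|$, and so

$$\sum_{i:n_i>0}\frac{n_i\rho_i}{\Lambda_i}\le\sum_i\rho_iq_i\le(1-\varepsilon)|n|.$$

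The Cauchy–Schwarz inequality gives

$$\sum_i\frac{n_i\Lambda_i}{\rho_i}\ge\frac{|n|}{1-\varepsilon}.\tag{A.1}$$

The Lyapunov function $\sum_im_in_i^2/\rho_i$ of Bonald and Massoulié [1] has drift

$$\sum_i\Big[2n_i\Big(1-\frac{\Lambda_i}{\rho_i}\Big)+1+\frac{\Lambda_i}{\rho_i}\Big].$$

By (A.1), this is at most a constant minus $2\varepsilon|n|$. So $\mathbb E_\pi|n|<\infty$ by the Foster–Lyapunov criterion. Divide (1.2) by $\rho_i$, sum over $i$ and use (A.1). This gives $\mathbb E_\pi|n|+I\ge\mathbb E_\pi|n|/(1-\varepsilon)$, which proves the first claim.

Since $n_i=\Lambda_iq_i$, the Cauchy–Schwarz inequality and (1.2) give

$$(\mathbb E_\pi n_i)^2\le\mathbb E_\pi[\Lambda_i^2q_i]\,\mathbb E_\pi q_i=\rho_i(\mathbb E_\pi n_i+1)\,\mathbb E_\pi q_i.$$

Hence $\mathbb E_\pi n_i\le1+\rho_i\mathbb E_\pi q_i$. Finally, $p_j\le|n|/C_j$, so

$$\rho_i\mathbb E_\pi q_i\le\frac I\varepsilon\sum_{j\in i}\frac{\rho_i}{C_j}\le\frac I\varepsilon\,n_i^{\rm SN}.\qquad\square$$
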